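\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\calG}{\mathcal G}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calW}{\mathcal W}
\newcommand{\bF}{\mathbf F}
\newcommand{\dd}{\mathrm d}
\newcommand{\pa}{\partial}
\newcommand{\tar}{\mathrm t}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\uo}{\underline{\omega}}
\newcommand{\jj}{\calJ^{-1}(e_\star)}

\title{Integrability and singular reduction of Poisson group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

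\begin{document}

\begin{abstract}
We prove that quotients of an integrable Poisson manifold by a Poisson group or groupoid are integrable, without assuming that the group is complete or that the action is free or proper. The result covers orbit spaces and the quotients of geometric invariant theory. The quotient map need not be a submersion, and the quotient may be singular. A singular quotient is integrated as a whole, by one diffeological symplectic groupoid whose source fibres are manifolds modelled on the Zariski cotangent spaces. We also show that the statement fails for general categorical quotients, even for free actions of $\RR$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A Poisson manifold is integrable when it is the base of a symplectic groupoid. This amounts to the integrability of its cotangent Lie algebroid \cite{mx}, and hence to the uniform discreteness of the monodromy groups of Crainic and Fernandes \cite{cf1,cf2}.

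Integrability is known to pass to quotients by \emph{free and proper} actions. For actions by Poisson diffeomorphisms this is due to Mikami and Weinstein \cite{mw} in the symplectic case, and to Fernandes, Ortega and Ratiu \cite{for} in general. Stefanini (\cite{st}, theorem 5.2) proved it for a complete Poisson group $G$ acting on $P$; see also Fernandes and Iglesias Ponte \cite{fi}. The symplectic groupoid of the quotient is then $\jj/G$, where $\calJ:\Lambda\to G^\star$ is the canonical morphism from the source 1-connected symplectic groupoid $(\Lambda,\omega)$ of $P$ to the dual group. Completeness was removed, and Poisson groupoids were allowed, in (\cite{th}, theorem 3.4.4). \'Alvarez \cite{al2} extended this to quasi-Poisson actions.

Many quotients of interest, such as character varieties, come from actions that are neither free nor proper. This leads to the question
\begin{quote}
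\emph{Does integrability survive at the points where the quotient, or the quotient map, is singular?}
\end{quote}
The descent criteria of \cite{cf2,al1} do not apply, since they concern surjective submersions. For proper actions by Poisson diffeomorphisms, (\cite{for}, theorem 4.22) integrates the cotangent Lie algebroid of each orbit type stratum. This does not control the monodromy conormal to a stratum, nor its behaviour as one stratum approaches another. Indeed, a Poisson manifold which is a finite union of integrable Poisson submanifolds need not be integrable (\S\ref{iqps}).

We answer the question affirmatively. Let $X$ be a possibly singular Poisson space. We call an invariant surjective Poisson map $q:P\to X$ a \textsf{quotient} if every compact $C\subset X$ admits a compact $K\subset P$ with
$$
q^{-1}(C)\subset\overline{\calG*K}.
$$
It is \textsf{strict} if the closure can be omitted. Orbit maps and the quotient maps of geometric invariant theory are strict quotients (\S\ref{qpgs}). Our main result is the following.

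\begin{thm}[\textbf{\ref{redux}}]
Let $\calG$ be a Poisson group or groupoid, $P$ an integrable Poisson $\calG$-space and $q:P\to X$ a quotient. Then $X$ is integrable. If $X$ is a manifold, it has a symplectic groupoid in the usual sense. In general it has a diffeological symplectic groupoid $(\Sigma(X),\uo)$, whose source fibre at $x$ is a 1-connected manifold with tangent space $T^*_xX$ at the unit. If $q$ is strict, there is a morphism $\Psi:\Sigma(X)\ltimes P\to\Lambda$ with $\Psi^*\omega=\pr^*\uo$.
\end{thm}

For singular $X$, integrability means uniform discreteness of the monodromy in the Zariski cotangent spaces $T^*_xX$, across all strata at once (definition \ref{int}). In the introduction of \cite{for} it is left open which object integrates the Lie pseudo-algebra of an orbit space. With 1-forms understood as in \S\ref{ps}, the groupoid $\Sigma(X)$ is such an object.

There are two limits to the result. The space $\jj/G$ need not be smooth even when $X$ is, so it has to be replaced by $\Sigma(X)$. Moreover, one would like to assume only that the smooth functions on $X$ are the invariant functions on $P$. We show in proposition \ref{counter} that the theorem then becomes false.

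The main difficulty is that $q^*$ has a kernel at the critical points of $q$, so a monodromy element of $X$ may be invisible on $P$. We show that a small monodromy element is the differential of an explicit generating function, whose pullback to $P$ is locally constant near a compact set. Unlike the vanishing of a covector, constancy descends to $X$.

We use the path method of \cite{cafe,cf1} and the period bound of Yorke \cite{yo}, which plays a similar role in \cite{cf1,de2}. The flows of linear Hamiltonians and their 2-form go back to Weinstein \cite{we}, and we use them much as bisubmersions are used in \cite{as}. Diffeological groupoids serve to integrate other singular objects in \cite{az,gv,vi}. For complete Poisson maps between manifolds already known to be integrable, the morphism $\Psi$ appears in \cite{cdw}.

In \S\ref{ps} we define Poisson spaces and their integrability. In \S\ref{lhh} we express Lie algebroid homotopies through Hamiltonians, and in \S\ref{sgps} we construct the symplectic groupoid of an integrable Poisson space. Quotients are studied in \S\ref{qpgs}. The main theorem and the counterexample are in \S\ref{iqps}. Our conventions are collected in the appendix.

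\section{Poisson spaces}\label{ps}

A \textsf{smooth space} is a second countable Hausdorff space $X$ with a sheaf of continuous functions, called smooth, which is covered by charts. A \textsf{chart} is an open set $U$, identified by functions $z=(z_1,\dots,z_N)$ with a closed subset of an open set $\tilde U\subset\RR^N$, so that the smooth functions are those which extend locally to smooth functions on $\tilde U$. Objects on $\tilde U$ are called \textsf{ambient}. Shrinking $U$, we always take the $z_i$ to be restrictions of compactly supported smooth functions on $X$, and we put
$$
\ell_\xi:=\xi\cdot z,\qquad \xi\in\RR^N .
$$
The \textsf{Zariski cotangent space} is $T^*_xX=\mathfrak m_x/\mathfrak m_x^2$, where $\mathfrak m_x$ is the ideal of germs vanishing at $x$. In a chart, it is the quotient of $\RR^N$ by the gradients at $x$ of the ambient functions vanishing on $U$. By the implicit function theorem, each $x$ has a \textsf{minimal} chart, with $N=\dim T^*_xX$. We write $\Omega^1(X)$ for the space of sections $x\mapsto\alpha_x\in T^*_xX$ which are locally of the form $\sum a_i\,\dd z_i$ with smooth $a_i$.

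Suppose that the sheaf of smooth functions carries a Poisson bracket. By Hadamard's lemma it is given in a chart by
$$
\{f,h\}=\sum\pi_{ij}\,\pa_if\,\pa_jh ,
$$
for skewsymmetric ambient extensions $\pi_{ij}$ of $\{z_i,z_j\}$. Thus $V^f:=\{f,\cdot\}$ is the restriction of an ambient vector field. We call $X$ a \textsf{Poisson space} if the flows of these ambient fields preserve $U$, for all time dependent $f$. This is automatic when $X$ is the image of a Poisson manifold under a bracket preserving map. Indeed, every point of $U$ then lies on a projected trajectory, so the times at which an ambient trajectory lies in $U$ form an open and closed set.

A \textsf{Hamiltonian} is a compactly supported smooth function $F=(F_t)$ on $I\times X$. Its flow $\phi^F_t$ is defined for $t\in I$ and preserves the bracket. A \textsf{family} $F^r$ of Hamiltonians is always jointly smooth, with supports lying in a fixed compact set locally in $r$. Its flows are then jointly smooth, being locally compositions of ambient flows.

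By \'Sniatycki's orbit theorem \cite{sn}, the orbits of a family of vector fields on $X$ which is invariant under its own flows are immersed manifolds, with tangent spaces spanned by the family. The orbits of the Hamiltonian fields are the \textsf{leaves} of $X$.

We call an injectively immersed manifold $S\subset X$ \textsf{equisingular} if all $V^f$ are tangent to $S$ and $\dim T^*_xX$ is constant along $S$. Leaves are equisingular, and so is $X$ if it is a manifold. The spaces $T^*_xX$, $x\in S$, form a vector bundle $T^*_SX$, framed by the $\dd z_i$ of a minimal chart. Define an anchor by $\dd z_i\mapsto V^{z_i}$, and extend $[\dd z_i,\dd z_j]=\dd\pi_{ij}$ by the Leibniz rule. The chain rule gives
$$
[\dd f,\dd h]=\dd\{f,h\}.
$$
Hence the bracket is independent of the chart and satisfies the Jacobi identity, so $T^*_SX$ is a Lie algebroid. Its rank can be larger than $\dim S$.

For a Lie algebroid $A$, let $\calW(A)$ be the groupoid of $A$-paths modulo $A$-homotopy. We use (\cite{cf1}, theorem 4.1) in the following form. \emph{Suppose that some neighbourhood of the zero section contains no nonzero element $v$ of the kernel of the anchor for which the constant path $v$ is homotopic to the zero path. Then $\calW(A)$ is a source 1-connected Lie groupoid integrating $A$.}

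We define a groupoid over $X$ by
$$
\Sigma(X):=\bigsqcup_{L\text{ leaf}}\calW(T^*_LX).
$$
For a Hamiltonian $F$, let $[F,x]\in\Sigma(X)$ be the class of the path $t\mapsto\dd_{\phi^F_t(x)}F_t$. It has source $x$ and target $\phi^F_1(x)$. Every path is of this form, as one sees using charts and a partition of unity on $I$.

\begin{definition}\label{int}
A Poisson space $X$ is \textsf{integrable} if, for every $x_0\in X$ and every chart around $x_0$, the implication
$$
[\ell_\xi,x]=1_x\quad\Longrightarrow\quad\dd_x\ell_\xi=0\ \text{ in }T^*_xX
$$
holds for all $(x,\xi)$ in a neighbourhood of $(x_0,0)$ in $X\times\RR^N$.
\end{definition}

For manifolds this agrees with the usual notion. It implies it by the criterion just recalled. The converse is the case $q=\mathrm{id}$ of theorem \ref{redux}, whose proof uses only that $P$ has a symplectic groupoid.

\section{Lifting of Hamiltonian homotopies}\label{lhh}

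The \textsf{variation} of a family $F^s$, $s\in I$, is the family
$$
H^s_t:=\int_0^t\pa_sF^s_\tau\circ\phi^{F^s}_\tau\circ(\phi^{F^s}_t)^{-1}\,\dd\tau .
$$
It is the unique solution of
\begin{equation}\label{flat}
\pa_tH+\{F,H\}=\pa_sF,\qquad H_0=0 .
\end{equation}

An \textsf{action} of $X$ on a manifold $Y$, along a smooth map $\mu:Y\to X$, is a Lie algebra morphism $h\mapsto V^h_Y$ from $C^\infty(X)$ to the vector fields on $Y$ with two properties: $V^h_Y$ is $\mu$-related to $V^h$, and its value at $w$ depends only on $\dd_{\mu(w)}h$. We write $\Phi^F_t$ for the possibly incomplete flow of $V_Y^{F_t}$.

For instance, $X$ acts on its leaves, and on a Poisson manifold $P$ along any Poisson map $q:P\to X$. If $(\Lambda,\omega)$ is a symplectic groupoid of $P$, then $X$ acts on $\Lambda$ along $q\circ\tar$. The fields $V^h_\Lambda$ are right invariant and tangent to the source fibres. Their trajectories are therefore unique, and exist as long as their projections to $P$ do.

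\begin{lemma}\label{var}
Let $X$ act on $Y$, and suppose that $\Phi^{F^s}_t(w)$ is defined for all $(t,s)\in I^2$. Then $s\mapsto\Phi^{F^s}_1(w)$ is a trajectory of $V_Y^{H^s_1}$.
\end{lemma}

\begin{proof}
By (\ref{flat}), the fields $\pa_t+V^F_Y$ and $\pa_s+V^H_Y$ on $I^2\times Y$ commute. The curve $s\mapsto(0,s,w)$ is a trajectory of the second. Hence so is its image under the flow of the first.
\end{proof}

\begin{lemma}\label{hom}
If $[F^0,x]=[F^1,x]$, then $F^0$ and $F^1$ are joined by a family $F^s$ such that $x'=\phi_1^{F^s}(x)$ is independent of $s$ and $\dd_{x'}H^s_1=0$ for all $s$.
\end{lemma}

\begin{proof}
Let $L$ be the leaf of $x$. Take a homotopy $a\,\dd t+b\,\dd s:TI^2\to T^*_LX$ between the two paths, with base map $\gamma$, reparametrized to be stationary near $s=0,1$. Thus $b=0$ for $t=0,1$, and in a minimal chart
$$
\pa_t\gamma_j=\sum_i\pi_{ij}a_i,\qquad
\pa_s\gamma_j=\sum_i\pi_{ij}b_i,\qquad
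\pa_tb_k-\pa_sa_k+\sum_{i,j}\pa_k\pi_{ij}\,a_ib_j=0 .
$$
The condition $\dd_{\gamma(t,s)}F^s_t=a(t,s)$ is affine in $F$. It is solved locally on $I^2$ by linear combinations of coordinates, and near $s=0,1$ by the given Hamiltonians. A partition of unity on $I^2$ yields a global solution with the prescribed ends. Then $\gamma(t,s)=\phi_t^{F^s}(x)$, and substituting $a_k=\pa_kF(\gamma)$ gives
$$
\pa_tb_k=\pa_k\pa_sF-\sum_{i,j}\big(\pi_{ij}\,\pa_i\pa_kF+\pa_k\pi_{ij}\,\pa_iF\big)b_j .
$$
Since the chart is minimal along $L$, we may differentiate (\ref{flat}) with respect to $z_k$ at the points of $L$. This shows that the functions $\pa_kH(\gamma)$ solve the same linear system. Both solutions vanish at $t=0$. Therefore $\dd_\gamma H=b$, which vanishes at $t=1$.
\end{proof}

Consider next a family $\bF=(F^r,x(r))$ of Hamiltonians and initial points, parametrized by a manifold $R$. Put $\gamma_t(r)=\phi^{F^r}_t(x(r))$, and define a 2-form on $R$ by
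\begin{equation}\label{area}
\omega_\bF:=-\dd\beta_\bF,\qquad
\beta_\bF:=\sum_j\Big(\int_0^1(\pa_{r_j}F^r_t)(\gamma_t(r))\,\dd t\Big)\dd r_j .
\end{equation}

\begin{lemma}\label{form}
$i)$ Let $s$ be a coordinate on $R$ of which $x(r)$ is independent, and let $H$ be the variation in the direction $s$. Then
$$
\iota_{\pa_s}\omega_\bF=\dd_{\gamma_1}H_1\circ\dd\gamma_1 .
$$
$ii)$ Let $q:P\to X$ be a Poisson map and $(\Lambda,\omega)$ a symplectic groupoid of $P$. Suppose that $x(r)=q(p(r))$ for a smooth map $p$, and that $\lambda_t(r)=\Phi_t^{F^r}(1_{p(r)})$ is defined on $I\times R$. Then $\lambda_1^*\omega=\omega_\bF$.
\end{lemma}

\begin{proof}
($i$) Let $H'$ be the variation in the direction $r_j$. Then $\beta_\bF(\pa_s)=H_1(\gamma_1)$ and $\beta_\bF(\pa_{r_j})=H'_1(\gamma_1)$. By (\ref{flat}) and the Jacobi identity, the function
$$
\kappa=\pa_sH'-\pa_{r_j}H+\{H,H'\}
$$
solves $\pa_t\kappa+\{F,\kappa\}=0$ with $\kappa_0=0$, so it vanishes. Lemma \ref{var}, applied to the leaves, gives $\pa_s\gamma_1=V^{H_1}$. Hence
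$$
\dd\beta_\bF(\pa_s,\pa_{r_j})=\kappa_1(\gamma_1)-\dd H_1(\pa_{r_j}\gamma_1)=-\dd H_1(\pa_{r_j}\gamma_1).
$$

($ii$) We have $\lambda_0^*\omega=0$, since the units are Lagrangian. Moreover $\pa_t(\lambda_t^*\omega)=\dd\alpha_t$, where
$$
\alpha_t=\omega(\pa_t\lambda_t,\dd\lambda_t(\cdot))=\dd_{\gamma_t}F^r_t\circ\dd\gamma_t
=\dd\big(F^r_t(\gamma_t)\big)-\sum_j(\pa_{r_j}F^r_t)(\gamma_t)\,\dd r_j .
$$
Integrating over $t$ proves the claim.
\end{proof}

The next lemma allows us to follow a homotopy, however large, by small linear Hamiltonians.

\begin{lemma}\label{lin}
Let $U$ be a chart around $x_0$. There is an open neighbourhood $U_0$ of $x_0$ such that the following holds for every small enough open ball $B\subset\RR^N$ centred at $0$. The flows of the $\ell_\eta$, $\eta\in B$, keep $U_0$ inside $U$ up to time $1$.

Let $x\in U_0$ and $\xi\in B$. Let $g^r_s$ be functions on $X$ depending smoothly on $s\in I$ and on a point $r$ of a manifold, such that $\dd g^{r_0}_s$ vanishes at $\phi_1^{\ell_\xi}(x)$ for all $s$. Then there is a smooth map $\zeta_s(r,y)\in B$, defined for $s\in I$ and $(r,y)$ near $(r_0,x)$, with
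$$
\zeta_0(r,y)=\xi,\qquad\zeta_s(r_0,x)=\xi ,
$$
such that, for fixed $(r,y)$, the variation $H$ of $s\mapsto\ell_{\zeta_s(r,y)}$ satisfies
\begin{equation}\label{same}
\dd H^s_1=\dd g^r_s\quad\text{at the point }\phi_1^{\ell_{\zeta_s(r,y)}}(y).
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi^\eta_t$ be the ambient flow of $\sum\eta_i\pi_{ij}\pa_j$, and put $h^\eta=\int_0^1\psi^\eta_{-\tau}\,\dd\tau$. Near $x_0$, the variation at time $1$ of a family $\ell_{\eta(s)}$ with small $\eta$ is $\dot\eta\cdot h^\eta$. The matrix
$$
M_{kj}(y,\eta)=(\pa_kh^\eta_j)(\psi^\eta_1(y))
$$
is the identity for $\eta=0$. Choose an ambient neighbourhood $\tilde U_0$ of $x_0$ and a ball $B$ such that, on $\tilde U_0\times B$, the flows exist up to time $1$ and $M$ is invertible. Put $U_0=U\cap\tilde U_0$.

Extend $g^r_s$ to a smooth family of ambient functions. By hypothesis, the gradient of $g^{r_0}_s$ at $\psi_1^\xi(x)$ is the gradient of a function vanishing on $U$. Subtracting a combination of finitely many such functions, with coefficients smooth in $s$, we may assume that this gradient is zero. Consider the equation
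$$
M(y,\zeta)\,\dot\zeta=(\nabla g^r_s)(\psi_1^\zeta(y)),\qquad\zeta_0=\xi .
$$
For $(r,y)=(r_0,x)$ its solution is constant. Hence, for nearby $(r,y)$, the solution exists on $I$, is smooth and stays in $B$. The equation implies (\ref{same}).
\end{proof}

\section{Symplectic groupoids of Poisson spaces}\label{sgps}

We call a map $\lambda$ from a smooth space to $\Sigma(X)$ \textsf{smooth} if it is locally \textsf{represented} by a family $\bF$, in the sense that $\lambda(r)=[F^r,x(r)]$. Products are represented by concatenation, after a reparametrization of time, and inverses by time reversal. Thus $\Sigma(X)$ is a diffeological groupoid. A 2-form $\uo$ on it assigns a 2-form $\lambda^*\uo$ to each smooth map $\lambda$ from a manifold, compatibly with pullbacks. The next theorem says in which sense $\Sigma(X)$ is a symplectic groupoid integrating $X$.

\begin{theorem}\label{lie}
Let $X$ be an integrable Poisson space. Then
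\smallskip\\
$i)$ The Lie algebroid $T^*_SX$ is integrable for every equisingular $S$. In particular, each source fibre $\Sigma_x$ of $\Sigma(X)$ is a 1-connected manifold with tangent space $T^*_xX$ at $1_x$, on which $X$ acts along $\tar$ by right invariant fields $V^h_\Sigma$;
\smallskip\\
$ii)$ The Lie pseudo-algebra of $\Sigma(X)$ is $\Omega^1(X)$. That is, $\Omega^1(X)$ is the set of velocities $\pa_s\lambda(0,\cdot)$ of the smooth maps $\lambda:\RR\times X\to\Sigma(X)$ with $\lambda(s,x)\in\Sigma_x$ and $\lambda(0,x)=1_x$;
\smallskip\\
$iii)$ There is a unique 2-form $\uo$ on $\Sigma(X)$ such that $\lambda^*\uo=\omega_\bF$ whenever $\bF$ represents $\lambda$. It is closed and multiplicative, and $\iota_{V^h_\Sigma}\uo=\dd(\tar^*h)$;
\smallskip\\
$iv)$ If $X$ is a manifold, $(\Sigma(X),\uo)$ is its usual source 1-connected symplectic groupoid.
\end{theorem}

The last identity in ($iii$) means that $\iota_{\pa_s}\lambda^*\uo=\dd(h\circ\tar\circ\lambda)$ whenever the curves $s\mapsto\lambda(s,r)$ are trajectories of $V^h_\Sigma$.

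\begin{proof}
($i$) Take a minimal chart at a point of $S$, so that $(x,\xi)\mapsto\dd_x\ell_\xi$ trivializes $T^*_SX$. Suppose that $v=\dd_x\ell_\xi$ lies in the kernel of the anchor and that the constant path $v$ is null homotopic in $T^*_SX$. The orbits of $T^*_SX$ are open in the leaves of $X$, so $[\ell_\xi,x]=1_x$. Definition \ref{int} therefore gives the criterion of \cite{cf1}.

We record a consequence. In $\Sigma_x$ we have $[F,x]=\Phi^F_1(1_x)$. By lemma \ref{var}, the velocity of $s\mapsto[F^s,x]$ is thus the right translate of $\dd H^s_1$, taken at the target.

($ii$) By this remark, the velocity of $\lambda(s,x)=[F^{s,x},x]$ is $\dd_xH_1^{0,x}$. This is a smooth 1-form, since $H_1^{0,x}(y)$ is smooth in $(x,y)$. Conversely, any 1-form is a sum $\sum a_k\,\dd h_k$ in which the $h_k$ are compactly supported and the supports of the $a_k$ are locally finite. It is the velocity of $[s\sum a_k(x)h_k,x]$.

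($iii$) The form $\beta_\bF$ is natural in $R$, invariant under reparametrization of time, additive under concatenation and odd under time reversal. To see that $\uo$ is well defined, it therefore suffices to show that $\omega_\bF=0$ when all the $[F^r,x(r)]$ are units.

Fix $r_0$ and a chart around $x(r_0)$. Let $\hat F^s$ be a family from $0$ to $F^{r_0}$ as in lemma \ref{hom}, and put
$$
F^{r,s}=\hat F^s+s(F^r-F^{r_0}).
$$
Let $g^r_s$ be its variation in $s$ at time $1$. Then $\dd g^{r_0}_s$ vanishes at $x(r_0)$. Apply lemma \ref{lin} with $\xi=0$, and put $\eta(r,s)=\zeta_s(r,x(r))$ for $r$ near $r_0$. The curves
$$
s\mapsto[F^{r,s},x(r)],\qquad s\mapsto[\ell_{\eta(r,s)},x(r)]
$$
are trajectories of $V_\Sigma^{g^r_s}$ starting at the unit, so they coincide. By (\ref{same}) and lemma \ref{form}($i$), the 2-forms of these two families have the same contraction with $\pa_s$. Their difference is closed, so its restriction to a slice $\{s=\text{const}\}$ does not depend on the slice. This restriction vanishes at $s=0$.

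Consequently, near $r_0$, the form $\omega_\bF$ is the 2-form of the family $(\ell_{\eta(r)},x(r))$, where $\eta(r)=\eta(r,1)$. This family represents units and $\eta(r_0)=0$. By integrability, $\dd_{x(r)}\ell_{\eta(r)}=0$ for $r$ near $r_0$. Hence its trajectories are constant and $\eta\cdot\dd(z\circ x)=0$. Its 1-form (\ref{area}) is then
$$
(z\circ x)\cdot\dd\eta=\dd\big((z\circ x)\cdot\eta\big),
$$
and so $\omega_\bF=0$ near $r_0$.

The form $\uo$ is closed by construction, and multiplicative because $\beta_\bF$ is additive. The contraction formula follows from lemma \ref{form}($i$) and the remark in ($i$).

($iv$) Here $\Sigma(X)=\calW(T^*X)$ is a symplectic groupoid by ($i$) and \cite{mx}. The maps $(x,\xi)\mapsto\Phi_1^{\ell_\xi}\Phi_1^F(1_x)$, for local coordinates around the target, are local diffeomorphisms at $\xi=0$. Hence the two notions of smooth map agree. The 2-forms agree by lemma \ref{form}($ii$) with $q=\mathrm{id}$.
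\end{proof}

\section{Quotients of Poisson $\calG$-spaces}\label{qpgs}

Let $\calG\rightrightarrows M$ be a Poisson groupoid acting on a Poisson manifold $P$ along $j:P\to M$, by $(g,p)\mapsto g*p$. The only property of a \textsf{Poisson $\calG$-space} that we use is that the graph of the action is coisotropic in $\calG\times P\times\overline P$. For a Poisson group this says that the action map is Poisson. The following is a standard consequence of coisotropic calculus \cite{wsc}.

\begin{lemma}\label{inv}
Let $f_t$ be a time dependent invariant function on $P$, and $c$ a trajectory of $V^{f_t}$. Then $j\circ c$ is constant, and $g*c$ is a trajectory whenever it is defined. In particular, the invariant functions form a Poisson subalgebra.
\end{lemma}

\begin{proof}
The function $(g,p,p')\mapsto f_t(p)-f_t(p')$ vanishes on the graph of the action. Its Hamiltonian field $(0,V^{f_t},V^{f_t})$ is therefore tangent to the graph.
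\end{proof}

\begin{definition}\label{quot}
An invariant surjective Poisson map $q:P\to X$ onto a Poisson space is a \textsf{quotient} if, for each compact $C\subset X$, there is a compact $K\subset P$ with $q^{-1}(C)\subset\overline{\calG*K}$. It is \textsf{strict} if one can always achieve $q^{-1}(C)\subset\calG*K$.
\end{definition}

Note that $C\subset q(K)$, because $q$ is surjective and $q^{-1}(q(K))$ is closed and invariant. Any proper surjective Poisson map is a strict quotient for the trivial group.

\begin{proposition}\label{top}
Let $q:P\to X$ be an invariant surjective Poisson map, and suppose that $X$ has the quotient topology.
\smallskip\\
$i)$ If the fibres of $q$ are the orbits, then $q$ is a strict quotient;
\smallskip\\
$ii)$ If the fibres which contain a dense orbit have dense union in $P$, then $q$ is a quotient.
\end{proposition}

\begin{proof}
Exhaust $P$ by compact sets $K_n\subset\operatorname{int}K_{n+1}$. We claim that each $x\in X$ has some $q(K_n)$ as a neighbourhood. Otherwise there are points $x_n\to x$ with $x_n\notin q(K_n)$, and $x_n\ne x$ for $n\ge n_0$. The set $\{x_n\}_{n\ge n_0}$ is not closed. Its preimage is closed, since it meets each $K_m$ in finitely many fibres. This contradicts the assumption on the topology.

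Thus a compact $C$ lies in the interior $C'$ of some $q(K_n)$, which proves ($i$). For ($ii$), each fibre over $C'$ meets $\operatorname{int}K_{n+1}$. If the fibre has a dense orbit, that orbit meets $K_{n+1}$, so the fibre lies in $\overline{\calG*K_{n+1}}$. Such fibres have dense union in the open set $q^{-1}(C')$.
\end{proof}

\begin{example}\label{proper}
Let a Poisson group $G$ act properly. Give $X=P/G$ the sheaf of invariant smooth functions. It is a smooth space by the slice theorem and Schwarz's theorem \cite{sc1}, which says that the smooth invariants of a representation of a compact group are the smooth functions of the polynomial ones. It is a Poisson space by lemma \ref{inv}, and $P\to X$ is a strict quotient.

The connected orbit type strata are equisingular. Indeed, the flows of invariant functions preserve stabilizers, and along a stratum $X$ is locally the product of the stratum with a fixed linear quotient.
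\end{example}

\begin{example}\label{git}
Let a complex reductive Poisson group $G$ act algebraically, by a Poisson action, on a smooth affine Poisson variety $P$. We use the real parts of the Poisson bivectors. Generators of $\CC[P]^G$ map $P$ onto the closed subvariety $X=P/\!\!/G\subset\CC^n$. Their brackets are invariant polynomials, so $X$ is a Poisson space.

The Kempf--Ness set of $P$ meets every closed orbit, and $q$ is proper on it \cite{ne,sc2}. Let $K$ be a compact neighbourhood in $P$ of the part of this set lying over $C$. Every orbit in $q^{-1}(C)$ has a closed orbit in its closure, and hence meets $K$. So $q$ is a strict quotient.
\end{example}

Quotients have the following homotopy lifting property.

\begin{lemma}\label{lift}
Let $q:P\to X$ be a quotient and $F^s$, $s\in I$, a family of Hamiltonians on $X$. The points $p\in P$ for which $\Phi^{F^s}_t(p)$ is defined for all $(t,s)\in I^2$ are dense in $P$. If $q$ is strict, every point has this property.
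\end{lemma}

\begin{proof}
By (\ref{flat}), the fields $\pa_t+V^F_P$ and $\pa_s+V^H_P$ define a flat connection on $I^2\times P\to I^2$. Since $H_0=0$, it suffices to find a flat section over $I^2$ with value $p$ at $(0,0)$.

Let $C\subset X$ be a compact set containing the supports of all $F^s_t$, and hence of all $H^s_t$. Take $K$ as in definition \ref{quot} and a compact neighbourhood $K'$ of $K$. The set
$$
O=(\calG*\operatorname{int}K')\cup q^{-1}(X\setminus C)
$$
is open and dense in $P$, and equals $P$ in the strict case.

There is $\delta>0$ with the following property: if $Q\subset I^2$ is a square of side less than $\delta$, $e\in Q$ and $p\in O$, then there is a flat section over $Q$ with value $p$ at $e$. For $p\in K'$ this follows from compactness and the Frobenius theorem. It extends to $\calG*K'$ by lemma \ref{inv}. Over $X\setminus C$ the constant sections are flat.

Divide $I^2$ into such squares $Q_1,\dots,Q_m$, ordered row by row starting at $(0,0)$. Put $R_0=\{(0,0)\}$ and $R_k=R_{k-1}\cup Q_k$. Each $R_{k-1}\cap Q_k$ is nonempty and path connected; pick a point $e_k$ in it. We construct open dense sets $D_k\subset P$, starting from $D_0=P$, such that each $p\in D_k$ is the initial value of a flat section $\sigma_p$ over $R_k$.

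The map $p\mapsto\sigma_p(e_k)$ is an open embedding of $D_{k-1}$ in $P$, being a composition of flows. Therefore
$$
D_k=\{p\in D_{k-1}\mid\sigma_p(e_k)\in O\}
$$
is open and dense. For $p\in D_k$, take the flat section over $Q_k$ through $\sigma_p(e_k)$. It agrees with $\sigma_p$ on $R_{k-1}\cap Q_k$, by uniqueness of parallel transport, and so extends $\sigma_p$ to $R_k$. The set $D_m$ proves the lemma; it equals $P$ when $O=P$.
\end{proof}

\section{Integrability of quotient Poisson spaces}\label{iqps}

Let $(\Lambda,\omega)$ be the source 1-connected symplectic groupoid of $P$. When $\calG=G$ is a Poisson group, the dual $\hat\jmath:T^*P\to\mathfrak g^*$ of the infinitesimal action is a morphism of Lie algebroids. It integrates to a morphism $\calJ:\Lambda\to G^\star$; see \cite{st,fi}.

\begin{theorem}\label{redux}
Let $\calG$ be a Poisson groupoid, $P$ an integrable Poisson $\calG$-space and $q:P\to X$ a quotient. Then $X$ is integrable. Moreover
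\smallskip\\
$i)$ $(\Sigma(X),\uo)$ integrates $X$ in the sense of theorem \ref{lie}. In particular $T^*_SX$ is integrable for every equisingular $S$, and $\Sigma(X)$ is an ordinary symplectic groupoid if $X$ is a manifold;
\smallskip\\
$ii)$ If $q$ is strict, then $\Sigma(X)$ acts on $P$, and there is a smooth morphism $\Psi:\Sigma(X)\ltimes P\to\Lambda$ over the identity of $P$ such that
\begin{equation}\label{qsymp}
\Psi^*\omega=\pr^*\uo .
\end{equation}
If $\calG$ is a group, $\Psi$ takes values in $\jj$.
\end{theorem}

\begin{proof}
Fix $x_0\in X$ and a chart around it, and take $U_0$ from lemma \ref{lin}. Choose a compact neighbourhood $C\subset U_0$ of $x_0$, a compact $K\subset P$ with $q(K)=C$, and a relatively compact open neighbourhood $W\subset q^{-1}(U_0)$ of $K$.

\emph{Step 1: a period bound.} For a small enough ball $B\subset\RR^N$, the point
$$
E(p,\eta):=\Phi_1^{\ell_\eta}(1_p)\in\Lambda
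$$
is defined for all $(p,\eta)\in W\times B$, and
\begin{equation}\label{period}
E(p,\eta)=1_p\quad\Longrightarrow\quad\dd_p(q^*\ell_\eta)=0 .
\end{equation}
Indeed, $V_\Lambda^{\ell_\eta}$ is linear in $\eta$ and $\overline W$ is compact. So for small $B$, each trajectory $c:I\to\Lambda$ starting at such a $1_p$ stays in a convex coordinate ball in which the field has Lipschitz constant at most $1/2$. If $c(1)=c(0)$, then $\dot c$ has mean zero, whence
$$
\max|\dot c|\le\max_{t,t'}|\dot c(t)-\dot c(t')|\le\tfrac12\max|\dot c| .
$$
Thus $V_\Lambda^{\ell_\eta}$ vanishes at $1_p$. This gives (\ref{period}), since $\omega$ is nondegenerate and $\tar$ is a submersion. We take $B$ small enough for lemma \ref{lin} as well.

Now let $x\in\operatorname{int}C$ and $\xi\in B$ satisfy $[\ell_\xi,x]=1_x$. We have to show that $\dd_x\ell_\xi=0$.

\emph{Step 2: passing to nearby points.} By lemma \ref{hom} there is a family $F^s$ from $F^0=\ell_\xi$ to $F^1=0$, whose variation $g_s$ at time $1$ satisfies $\dd_xg_s=0$. As $\phi_1^{\ell_\xi}(x)=x$, lemma \ref{lin} applies, without the parameter $r$. It gives an open neighbourhood $U_1\subset U_0$ of $x$ and smooth maps $\zeta_s:U_1\to B$ with $\zeta_0=\xi$ and $\zeta_s(x)=\xi$. Put $W_1=W\cap q^{-1}(U_1)$.

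Let $p\in W_1$ belong to the dense set of lemma \ref{lift} for the family $F^s$. By lemma \ref{var} and (\ref{same}), the curves
$$
s\mapsto\Phi_1^{F^s}(1_p),\qquad s\mapsto E\big(p,\zeta_s(q(p))\big)
$$
are trajectories of $V_\Lambda^{g_s}$ starting at $E(p,\xi)$. They therefore coincide, and at $s=1$ we get $E(p,\zeta_1(q(p)))=1_p$. By (\ref{period}) and continuity,
\begin{equation}\label{zero}
q^*(\zeta_1\cdot\dd z)=0\quad\text{on all of }W_1 .
\end{equation}

\emph{Step 3: a generating function.} For $y\in U_1$ put
$$
w_s(y)=\phi_1^{\ell_{\zeta_s(y)}}(y),\qquad
m_s(y)=\int_0^1z\big(\phi_t^{\ell_{\zeta_s(y)}}(y)\big)\,\dd t .
$$
With a dot for $\pa_s$, define a smooth function on $U_1$ by
$$
f=\ell_\xi+\int_0^1\big(g_s\circ w_s+(\zeta_s-\xi)\cdot\dot m_s\big)\,\dd s .
$$
Since $\zeta_s(x)=\xi$ for all $s$, we have $w_s(x)=x$, and both $\zeta_s-\xi$ and $\dot m_s$ vanish at $x$. Thus the integrand has zero differential at $x$, and
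\begin{equation}\label{df}
\dd_xf=\dd_x\ell_\xi .
\end{equation}

We claim that $\dd(q^*f)=0$ on $W_1$. We pull all functions back to $W_1$ and omit $q^*$. The family $(\ell_{\zeta_s(q(p))},q(p))$, parametrized by $I\times W_1$, has 1-form $m\cdot\dd\zeta$ and 2-form $\sum\dd\zeta_i\wedge\dd m_i$, where $i$ labels the components. By lemma \ref{form}($i$) and (\ref{same}), for each $s$ we have on $W_1$
$$
\dot\zeta_s\cdot\dd m_s-\dot m_s\cdot\dd\zeta_s=\dd(g_s\circ w_s).
$$
Hence the 1-forms $\theta_s=(\zeta_s-\xi)\cdot\dd m_s$ satisfy
$$
\dot\theta_s=\dd\big(g_s\circ w_s+(\zeta_s-\xi)\cdot\dot m_s\big).
$$
Since $\theta_0=0$, this gives $\dd f=\dd\ell_\xi+\theta_1$. By (\ref{zero}), each $y\in q(W_1)$ is fixed by the flow of $\ell_{\zeta_1(y)}$, so $m_1=z$ on $W_1$. Using (\ref{zero}) again,
$$
\theta_1=(\zeta_1-\xi)\cdot\dd z=-\dd\ell_\xi ,
$$
which proves the claim.

\emph{Step 4: descent.} As $q^*f$ is locally constant on $W_1$, the set
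$$
W_2=\{p\in W_1\mid f(q(p))=f(x)\}
$$
is open in $P$. It contains $K\cap q^{-1}(x)$, so the compact set $q(K\setminus W_2)$ misses $x$. Therefore $\operatorname{int}C\setminus q(K\setminus W_2)$ is a neighbourhood of $x$. It lies in $q(W_2)$, because $q(K)=C$. Thus $f$ is constant near $x$, and $\dd_x\ell_\xi=0$ by (\ref{df}).

This proves that $X$ is integrable, and ($i$) follows from theorem \ref{lie}.

($ii$) By lemma \ref{lift} we may set
$$
\Psi([F,q(p)],p)=\Phi_1^F(1_p),\qquad[F,q(p)]*p=\Phi_1^F(p).
$$
These expressions do not depend on the representative $F$, by lemmas \ref{hom}, \ref{lift} and \ref{var}. Right invariance of the flows on $\Lambda$ shows that they define an action and a morphism. Both are smooth, by smooth dependence on parameters, and (\ref{qsymp}) is lemma \ref{form}($ii$). Finally, if $\calG$ is a group, then $\hat\jmath(\dd q^*h)=0$ for all $h$. Hence $\calJ$ is constant along the flows of the $V^h_\Lambda$.
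\end{proof}

Suppose that a Poisson group $G$ acts freely and properly, and let $X=P/G$. Then $\Psi$ differentiates to the isomorphism $q^*T^*X\to\ker\hat\jmath$. It is therefore a local diffeomorphism onto the source connected component of $\jj$, and (\ref{qsymp}) is the reduction formula of \cite{st} on that component. For a proper action which is not free, example \ref{proper} and theorem \ref{redux} integrate the whole of $T^*_SX$ over each stratum $S$, whereas \cite{for} integrates $T^*S$.

The space $\jj/G$ cannot serve as the integration in general. Let $G=\{\pm1\}$ act on $P=\CC$ with the zero bracket, and let $q(w)=w^2$ map $P$ onto $X=\CC$. Then $\jj/G=\RR^4/\{\pm1\}$ is not a manifold, while $\Sigma(X)=T^*\CC$.

\begin{example}
Let $P=SL_n(\CC)^{2g}$ carry the Fock--Rosly structure \cite{fr} of a surface of genus $g$ with one boundary component. Conjugation is a Poisson action of the standard Poisson group $SL_n(\CC)$, and it is neither free nor proper. The manifold $P$ has an open dense symplectic leaf \cite{gjs}. It is integrable, since every Lie algebroid whose anchor is injective on a dense open set is integrable \cite{de1}. By example \ref{git}, the whole character variety $P/\!\!/SL_n(\CC)$ is integrable. For $n=2$ and $g=1$ this variety is $\CC^3$, although $q$ is not a submersion. We obtain an ordinary symplectic groupoid over all of $\CC^3$, including the reducible characters.
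\end{example}

We finally show that definition \ref{quot} cannot be replaced by the categorical notion of quotient. Let $X=S^2\times\RR$, with symplectic leaves $S^2\times\{u\}$ of area $1+u^2$. This is a standard nonintegrable Poisson manifold \cite{cf2}. Its monodromy groups are $2u\,\mathbb Z\,\dd u$, which are not uniformly discrete at $u=0$. Note that both $\{u=0\}$ and $\{u\ne0\}$ are integrable.

\begin{proposition}\label{counter}
There are an integrable Poisson manifold $P$, a free action of $\RR$ on $P$ by Poisson diffeomorphisms, and an invariant surjective Poisson submersion $q:P\to X$ with connected fibres onto this nonintegrable manifold, such that
$$
q^*C^\infty(U)=C^\infty(q^{-1}(U))^\RR\quad\text{for every open }U\subset X .
$$
\end{proposition}

\begin{proof}
Let $n_\pm$ be the poles of $S^2$. Give $(-2,2)\times\TT^2$ the zero bracket, and let $v$ be the coordinate on $(-2,2)$. Let $P$ be the open subset of $X\times(-2,2)\times\TT^2$ obtained by removing the points over $n_+$ with $v\le0$ and the points over $n_-$ with $v\ge0$. Each leaf of $P$ is a sphere minus one or two points. Its $\pi_2$ vanishes, so all monodromy groups are trivial and $P$ is integrable \cite{cf1}.

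Let $\RR$ act by the flow of $\sin(\pi v)\,\pa_v+Z$, where $Z$ is a linear vector field of irrational slope on $\TT^2$. This flow is complete and free. It preserves the bracket, and it preserves $P$ because it preserves the sign of $v$.

The fibres of the projection $q:P\to X$ are the products of $\TT^2$ with $(-2,2)$, $(0,2)$ or $(-2,0)$. A continuous invariant function on a fibre is constant on each of the tori $\{v=\pm1\}$ contained in it, since the flow of $Z$ is minimal. Every orbit with $v>0$ approaches $\{v=1\}$, and every orbit with $v<0$ approaches $\{v=-1\}$. So the function is constant on $\{v>0\}$ and on $\{v<0\}$, and by continuity on the whole fibre. As $q$ is a surjective submersion, smooth invariant functions descend to smooth functions.
\end{proof}

\appendix
\section{Notations and conventions}

We write $I=[0,1]$, and a centred dot denotes the scalar product of $\RR^N$. Manifolds are Hausdorff, except possibly for the total spaces of Lie groupoids, whose bases and source fibres are Hausdorff. Lie algebroid paths and homotopies are taken to be smooth, which does not change $\calW(A)$.

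Hamiltonian fields are $V^f=\{f,\cdot\}$, and $\iota_{V^f}\omega=\dd f$ on a symplectic manifold. The opposite of a Poisson manifold $P$ is $\overline P$. The unit of a groupoid at $x$ is $1_x$, and the target map is $\tar$. The sign of the form on a symplectic groupoid is chosen so that $\tar$ is Poisson; this is opposite to the choice in \cite{st}.

\end{document}
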